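\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\bp}{\bar p}
\newcommand{\TLp}{\mathrm{TL}^p}
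\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}

\title{Critical Labeling Rates and Deterministic Equivalents for
$p$-Laplacian Semi-Supervised Learning on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $p$-Laplacian semi-supervised learning, $1<p<\infty$, with randomly placed labels on an arbitrary connected weighted graph. The method degenerates when labels are scarce, and earlier work located the transition for $p=2$ on random geometric graphs. We show that on every graph the transition is governed by a deterministic weight on the vertices, which solves a fixed point equation for $p$-capacities. This weight determines the labeling rate needed to recover a given label function, with constants that do not depend on the graph. It also identifies what the method computes. Uniformly over bounded label functions, the interpolant agrees with a penalized regression estimate built from this weight, up to a power of a single number $\theta$. At low labeling rates, $\theta\to0$ is necessary and sufficient for the method to have any deterministic equivalent at all. On random geometric graphs with length scale $\eps$ and labeling rate $\beta$, we obtain the continuum limit below, at and above the critical rate $\beta\sim\eps^p$, for clean or noisy labels. The proofs use the influence of one added label and a simultaneous truncation of all capacitary potentials.
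\end{abstract}

\section{Introduction}\label{sec:intro}

In semi-supervised learning, a few points of a large data set carry labels and the task is to label the rest. Graph-based methods join similar points by weighted edges, and look for an extension of the labels that varies little along the edges. Labels are the expensive part of the data. One therefore wants to know how many labels such a method needs, and what it returns when it is given a certain number of them.

The problem we consider is the following. Given a graph with vertex set $V$ and edge weights $w_{xy}$, and labels $g(x)$ on a subset $\Gamma\subset V$,
\begin{equation}\label{eq:problem}
\text{minimize}\quad \cE(u)=\sum_{\{x,y\}}w_{xy}|u(x)-u(y)|^p\quad\text{subject to}\quad u=g\text{ on }\Gamma .
\end{equation}
For $p=2$ this is the Laplacian learning algorithm of \cite{ZGL}. Other exponents are studied in \cite{EA,ST}. If $\Gamma$ is too small, the cheapest way to meet the constraints is to place a spike at each label and to stay nearly constant elsewhere \cite{NSZ}. This failure has motivated several alternatives, including the game-theoretic $p$-Laplacian \cite{C,CD}, reweighted graphs \cite{CS} and Poisson learning \cite{CCTS}.

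The work closest to ours is that of Calder, Slep\v{c}ev and Thorpe \cite{CST}. They consider random geometric graphs with $n$ vertices in $\R^d$ and length scale $\eps$, on which the points of a subdomain are labeled with probability $\beta$. They prove that \eqref{eq:problem} degenerates if $\beta\ll\eps^p$. For $p=2$ they prove consistency if $\beta\gg\eps^2$ and $n\beta\eps^d\gg\log n$, with uniform error estimates for larger $\eps$. They conjecture that the last condition can be dropped and that $\eps^p$ is the threshold for other $p$, and they ask about noisy labels. The critical rate is not treated there. Their arguments, like the homogenization theory since developed for sparser point clouds \cite{AV}, depend on the Euclidean geometry of the data. In practice, \eqref{eq:problem} is also solved on nearest neighbor graphs of images and on large networks (see, e.g., \cite{Liv}), for which no such model is available.

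Two other lines of research suggest what to expect. In homogenization, many small Dirichlet obstacles act like a zeroth order term proportional to their capacity. This was found in \cite{Kac,RT,CM}, and has been extended to general random holes \cite{CaM,GHV}, nonlinear energies \cite{Tang,SZZ} and periodic lattices \cite{Fus}. These results identify the new term by means of a periodic or stationary structure, or of explicit Green's functions. In statistics, minimum norm interpolation in a Hilbert space often behaves like ridge regression with a self-induced penalty \cite{BMR}. When the sample is determinantal, for example the set of roots of a random spanning forest, identities of this kind hold exactly in expectation \cite{PABT,FSS}. These are linear phenomena, and the exact identities do not apply to independent labels.

In this paper we treat \eqref{eq:problem} with independent labels on \emph{every} connected weighted graph and for every $1<p<\infty$. If the vertex $y$ is labeled at rate $\beta_y$, we define a weight $c$ by the equation
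\begin{equation}\label{eq:fixed}
c_y=\beta_y\min\Big\{\cE(f)+\sum_{x}c_x|f(x)|^p\,:\,f(y)=1\Big\},\qquad y\in V,
\end{equation}
and compare \eqref{eq:problem} with the deterministic problem
\begin{equation}\label{eq:soft}
\text{minimize}\quad\cE(v)+\sum_xc_x|v(x)-g(x)|^p.
\end{equation}
Our first result is that the value of \eqref{eq:soft} decides whether $g$ can be learned, up to a change of the labeling rate by a factor that depends only on $p$ and the accuracy. In particular every graph has a critical labeling rate. Our second result is that the \emph{minimizers} of \eqref{eq:problem} and \eqref{eq:soft} differ by $O(\theta^\alpha)$, where $\theta$ is the average share of the zeroth order term in \eqref{eq:fixed}. Our third result is the converse: if $\theta\not\to0$, then there are labels for which the minimizer of \eqref{eq:problem} stays random. On random geometric graphs these results give the continuum limit for every value of $\lim\beta/\eps^p\in[0,\infty]$, also when the labels are noisy.

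The proofs cannot use random walks, which are tied to $p=2$, and on a general graph there are no balls or annuli in which to isolate a label. Two devices take their place. The first is the mean change in a random function caused by one additional label. After thresholding, these changes are test functions for the capacities in \eqref{eq:fixed}, and their total energy is controlled by the energy of the random function. This gives all our lower bounds on energies. The second is to regard the minimizers in \eqref{eq:fixed} as one map from the graph into $\ell^p$, and to compose this map with a contraction. This makes the spikes almost disjoint at no cost in energy. The matching upper bound then follows the classical idea of adding a capacitary potential at each obstacle \cite{CM}.

Section~\ref{sec:main} contains the assumptions and the results. The threshold results are proved in Section~\ref{sec:threshold}, and the deterministic equivalent and its converse in Section~\ref{sec:dilute}. Section~\ref{sec:examples} treats the examples and Section~\ref{sec:conc} concludes. The appendices collect moment inequalities and the facts that we use about continuum limits.

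\section{Setting and Main Results}\label{sec:main}

We fix $1<p<\infty$ and write $q=p/(p-1)$ and $\bp=\max\{p,2\}$. Our assumptions are as follows.
\begin{enumerate}
\item[\bf (A1)] $V$ is the vertex set of a finite connected undirected graph with edge weights $w_e>0$.
\item[\bf (A2)] The rates $\beta:V\to[0,1)$ satisfy $m:=\sum_x\beta_x>1$. For $t>0$, the labeled set $\Gamma_t$ contains each $x\in V$ independently with probability $1-e^{-t\beta_x}$.
\item[\bf (A3)] The label function is an arbitrary $g:V\to[0,1]$.
\end{enumerate}
Thus $t\beta_x$ is the labeling rate at $x$. It may vanish on part of the graph. Since no regularity is required in {\bf (A3)}, $g$ may be a realization of noisy labels.

We orient the edges arbitrarily and write $\nabla f(e)$ for the increment of $f$ along $e$. For a set of edges $B$ let $\cE(f;B)=\sum_{e\in B}w_e|\nabla f(e)|^p$, so that $\cE(f)$ is the sum over all edges. We write $\deg x$ for the total weight of the edges at $x$. Let $u_t$ be the solution of \eqref{eq:problem} with $\Gamma=\Gamma_t$, with the convention $u_t\equiv1/2$ if $\Gamma_t=\emptyset$. It is unique by strict convexity, and takes values in $[0,1]$ by truncation. For $c:V\to[0,\infty)$ we set
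\[
\|f\|_c^p=\sum_xc_x|f(x)|^p,\qquad \capa_c(y)=\min\big\{\cE(f)+\|f\|_c^p\,:\,f(y)=1\big\}.
\]

\begin{proposition}\label{prop:weights}
Assume {\bf (A1-2)}, and let $\Phi(c)_y=\beta_y\capa_c(y)$. Then $\Phi$ has exactly one nonzero fixed point $c$. It is the decreasing limit of the iterates of $\Phi$ started at $\frac{\beta}{1-\beta}\deg$. Every $c'\geq0$ with $c'\le\Phi(c')$ satisfies $c'\le c$.
\end{proposition}

From now on $c$ denotes this solution of \eqref{eq:fixed}. We write $\kappa_y=\capa_c(y)$, and we call the corresponding minimizer $\phi_y:V\to[0,1]$ the \emph{spike} at $y$. We define
\begin{equation}\label{eq:defs}
M=\sum_xc_x,\qquad\pi=\frac cM,\qquad\theta=\frac1M\sum_y\beta_y\|\phi_y\|_c^p.
\end{equation}
Since $\sum_y\beta_y(\cE(\phi_y)+\|\phi_y\|_c^p)=M$, we have $0<\theta\le1$. None of these quantities depends on $g$ or on the location of the labels.

\subsection{Threshold results}

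We measure the roughness of a label function by
\[
\cK(g)=\frac1M\min_f\big\{\cE(f)+\|f-g\|_c^p\big\}\in[0,1].
\]

\begin{theorem}[{\bf Any graph, Threshold}]\label{thm:threshold}
Assume {\bf (A1-3)}. There is $C$, depending only on $p$, such that the following hold.
\begin{enumerate}[(i)]
\item For all $t\geq1$ and $f:V\to[0,1]$,
\begin{equation}\label{eq:wellposed}
\E\|u_t-g\|_{L^1(\pi)}\le C\left(\frac{1+\cE(f)/M}{t}+t\|f-g\|_{L^p(\pi)}^p\right)^{1/\bp}.
\end{equation}
In particular, $\E\|u_t-g\|_{L^1(\pi)}\le C(t^{-1}+t\cK(g))^{1/\bp}$.
\item For all $t>0$ we have $\E\,\cK(u_t)\le t$, and
\[
\big(\E\|u_t-g\|_{L^p(\pi)}^p\big)^{1/p}\geq\cK(g)^{1/p}-t^{1/p}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\delta\in(0,1)$. If $\cK(g)\le\delta$, then labels at rate $\delta^{-1/2}\beta$ recover $g$ with error $C\delta^{1/(2\bp)}$. If $\cK(g)>\delta$, then every rate $t\beta$ with $t\le2^{-p}\delta$ leaves an error of at least $\delta^{1/p}/2$. The choice between $L^1(\pi)$ and $L^p(\pi)$ affects only the exponents, because $|u_t-g|\le1$.
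\end{remark}

For nonconstant $f$ and uniform rates, let $\cR(f)=\cE(f)/\min_{a\in\R}\|f-a\|_c^p$ be the Rayleigh quotient.

\begin{corollary}[{\bf Any graph, Critical rate}]\label{cor:critical}
Assume {\bf (A1)} and $|V|\geq2$. There is $\beta_*\in(1/|V|,1)$ such that $\min\cR=1$ when $\beta\equiv\beta_*$. For this choice of $\beta$, all $t>0$ and all nonconstant $g:V\to[0,1]$,
\[
\E\min_{a\in\R}\|u_t-a\|_{L^p(\pi)}\le2t^{1/p}\qquad\text{and}\qquad
\E\|u_t-g\|_{L^1(\pi)}\le C\left(\frac{\cR(g)}t\right)^{1/\bp}.
\]
\end{corollary}

Hence far below the rate $\beta_*$ the solution is nearly constant, whatever the labels are. Far above it, every $g$ whose Rayleigh quotient is comparable to the smallest one is recovered.

\subsection{Equivalence results}

We next identify the solution itself. Let $v_t$ be the minimizer of the deterministic functional
\begin{equation}\label{eq:J}
J_t(f)=\cE(f)+t\|f-g\|_c^p.
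\end{equation}

\begin{theorem}[{\bf Any graph, Deterministic equivalent}]\label{thm:equiv}
Assume {\bf (A1-3)} and let $t>0$. There are $\alpha>0$, depending only on $p$, and $C$, depending only on $p$ and $t$, such that
\begin{equation}\label{eq:equiv}
\E\|u_t-v_t\|_{L^1(\pi)}\le C\theta^\alpha.
\end{equation}
More precisely, there is a deterministic $r:V\to[0,\infty)$ with
\begin{equation}\label{eq:pointwise}
\E|u_t(x)-v_t(x)|\le C\theta^\alpha+r(x)\ \text{ for all }x\in V,\qquad\cE(r)+\|r\|_c^p\le C\theta^{p\alpha}M.
\end{equation}
\end{theorem}

The energy bound on $r$ carries the estimate into regions without labels, where $\pi=0$. We call a sequence of graphs and rates \emph{dilute} if $\theta\to0$. This is exactly the condition under which the solution stops depending on where the labels fell. Let
\[
\cV_t=\max_{g:V\to\{0,1\}}\sum_x\pi_x\Var u_t(x).
\]

\begin{theorem}[{\bf Any graph, Necessity}]\label{thm:converse}
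Consider a sequence of graphs and rates satisfying {\bf (A1-2)} with $\max_x\beta_x\to0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\theta\to0$.
\item $\sup_{g:V\to[0,1]}\E\|u_t-v_t\|_{L^1(\pi)}\to0$ for every $t>0$.
\item $\cV_t\to0$ for every $t\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:linear}
Let $p=2$ and let $L$ be the graph Laplacian. Then $v_1=Kg$, where $K=(L+\operatorname{diag}c)^{-1}\operatorname{diag}c$, and \eqref{eq:fixed} says that $K_{yy}=\beta_y$. On a vertex-transitive graph with constant $\beta$, the weight $c$ is constant, and in terms of the eigenvalues $\lambda_i$ of $L$ we have
\[
\sum_i\frac c{\lambda_i+c}=m,\qquad\theta=\frac1m\sum_i\Big(\frac c{\lambda_i+c}\Big)^2.
\]
These are the familiar equations of ridgeless regression \cite{BMR}. On the discrete torus of dimension $d$, with $\beta\to0$ and $m\to\infty$, they give $\theta\to0$ for $d\geq2$ and $\theta\to1/2$ for $d=1$.
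\end{remark}

\subsection{Results for particular graphs}

The first criterion covers bounded degree expanders for all $p$, and lattice boxes for $p<d$. We write $\bar f$ for the unweighted mean of $f$.

\begin{proposition}\label{prop:sobolev}
Fix $A,\nu\in[1,\infty)$. Consider graphs satisfying {\bf (A1)}, $\deg\le A$, and $\|f-\bar f\|_{\ell^\nu(V)}^p\le A\,\cE(f)$ for all $f$. If $\beta$ is constant, $\beta\to0$ and $m\to\infty$, then eventually $\beta/(2A)\le c\le2A\beta$, and $\theta\to0$.
\end{proposition}

We now turn to Model 1 of \cite{CST}, in which we allow noisy labels.
\begin{enumerate}
\item[\bf (B1)] $d\geq2$, and $\emptyset\ne\wO\subset\subset\Omega\subset\R^d$ are bounded open sets with $C^3$ boundaries, with $\Omega$ connected. The pairs $(x_i,Y_i)\in\Omega\times[0,1]$ are i.i.d., and $x_i$ has a density $\rho\in C^2(\overline\Omega)$ with $\min\rho>0$. We take $V=\{x_1,\dots,x_n\}$, $g(x_i)=Y_i$ and $\beta_x=\beta_n\one_{\wO}(x)$.
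\item[\bf (B2)] The weights are $w_{xy}=2n^{-2}\eps^{-d-p}\eta(|x-y|/\eps)$. Here $\eta:[0,\infty)\to[0,\infty)$ is non-increasing and continuous at $0$, with $\eta\geq1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.
\item[\bf (B3)] $\beta_n\to0$, $n\beta_n\to\infty$, $\eps=\eps_n\to0$, and $n\eps^d\gg\max\{\log n,L_\eps\}$. Here $L_\eps=1$ if $p<d$, $L_\eps=|\log\eps|^{d-1}$ if $p=d$, and $L_\eps=\eps^{d-p}$ if $p>d$.
\end{enumerate}
Let $\ell(x,s)=\E[\,|s-Y_1|^p\mid x_1=x]$, and let $g^*(x)$ be the minimizer of $\ell(x,\cdot)$. With $\sigma_\eta=\int\eta(|z|)|z_1|^p\,dz$ and $C_\eta=\int\eta(|z|)\,dz$, we set
\[
\cE_\infty(f)=\sigma_\eta\int_\Omega|\nabla f|^p\rho^2\,dx,\qquad\cF(f)=2C_\eta\int_{\wO}\ell(x,f(x))\rho^2\,dx.
\]

\begin{theorem}[{\bf Random geometric graphs, All rates}]\label{thm:rgg}
Assume {\bf (B1-3)} and $\beta_n/\eps_n^p\to\lambda\in[0,\infty]$. Let $u^{(n)}$ be the solution of \eqref{eq:problem} with $\Gamma=\Gamma_1$. The following limits hold in probability, with $\TLp$ as in Appendix~\ref{app:tlp}.
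\begin{enumerate}[(i)]
\item If $\lambda=0$, then $u^{(n)}$ converges in $\TLp$ to the minimizer of $\cF$ among constants.
\item If $0<\lambda<\infty$, then $u^{(n)}$ converges in $\TLp$ to the minimizer of $\cE_\infty+\lambda\cF$.
\item If $\lambda=\infty$, then $\frac1n\sum_{x_i\in\wO}|u^{(n)}(x_i)-g^*(x_i)|\to0$. If moreover $Y_i=g^*(x_i)$ and $g^*$ is Lipschitz, then $u^{(n)}$ converges in $\TLp$ to the minimizer of $\cE_\infty(f)$ subject to $f=g^*$ on $\wO$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p<d$ and for $p=2$, {\bf (B3)} admits all length scales $\eps\gg(\log n/n)^{1/d}$. For $p>d$ it adds the condition $n\eps^p\to\infty$, under which finitely many labels are forgotten \cite{ST}. In this range, part (iii) confirms both conjectures of \cite[Section 6]{CST} for Model 1. It also shows that fitting noisy labels exactly does not prevent consistency on $\wO$. For $p=2$, the limit in part (ii) solves
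\[
-\sigma_\eta\operatorname{div}(\rho^2\nabla u)+2C_\eta\lambda\rho^2\one_{\wO}(u-g^*)=0
\]
in $\Omega$, with Neumann boundary conditions.
\end{remark}

\section{The Well-Posed and Ill-Posed Cases}\label{sec:threshold}

In this section we construct the weight $c$, prove a Poincar\'e inequality for functions that vanish at the labels, and deduce Theorem~\ref{thm:threshold}. The constant $C$ depends only on $p$ and may change from line to line.

\subsection{Estimates on capacities}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
The map $\Phi$ is increasing, and it is continuous because the minimum may be taken over $[0,1]^V$. Testing with $\one_y$ gives $\Phi(c')\le\beta(\deg+c')$. Hence $\bar c=\frac\beta{1-\beta}\deg$ satisfies $\Phi(\bar c)\le\bar c$, and $c'\le\Phi(c')$ implies $c'\le\bar c$. The iterates $\Phi^k(\bar c)$ therefore decrease to a fixed point $c$ that dominates every such $c'$. As $s\downarrow0$, the minimizers for $\capa_{s\beta}(y)$ have energy at most $sm$, so they converge to the constant $1$. Thus $\capa_{s\beta}(y)/s\to m>1$. It follows that $s\beta\le\Phi(s\beta)$ for small $s$, and so $c\ne0$.

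A nonzero fixed point is positive exactly on the support of $\beta$, which has at least two points. Let $c',c''$ be two such fixed points, and let $s>0$ be maximal with $sc'\le c''$. Suppose that $s<1$. The minimizer $f$ for $\capa_{sc'}(y)$ is not constant. Indeed, lowering the constant $1$ by $\delta$ at a vertex $z\ne y$ with $c'_z>0$ gains order $\delta$ and costs order $\delta^p$. Hence
\[
\capa_{c''}(y)\geq\capa_{sc'}(y)\geq s\capa_{c'}(y)+(1-s)\cE(f)>s\capa_{c'}(y).
\]
So $c''>sc'$ on the support of $\beta$, contradicting the choice of $s$. Therefore $c'\le c''$, and by symmetry $c'=c''$.
\end{proof}

We write $\cN(f)=\cE(f)+\|f\|_c^p$. For every $f:V\to\R$,
\begin{gather}
\kappa_y|f(y)|^p\le\cN(f),\label{eq:cap}\\
\sum_ew_e|\nabla\phi_y|^{p-2}\nabla\phi_y\nabla f+\sum_xc_x\phi_y(x)^{p-1}f(x)=\kappa_yf(y).\label{eq:EL}
\end{gather}
The first statement follows from homogeneity. The second is linear in $f$, is the Euler--Lagrange equation if $f(y)=0$, and is the definition of $\kappa_y$ if $f=\phi_y$. Taking $f\equiv1$ gives
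\begin{equation}\label{eq:flux}
\sum_xc_x\phi_y(x)^{p-1}=\kappa_y.
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $\Gamma\subset V$ and let $u$ solve \eqref{eq:problem}.
\begin{enumerate}[(i)]
\item If $U\geq g$ on $\Gamma$, then $\cE(u\vee U)\le\cE(U)$, and hence $\cE((u-U)_+)\le2^p\cE(U)$. If $U\le g$ on $\Gamma$, then $\cE(u\wedge U)\le\cE(U)$.
\item If $a_y\geq0$ and $Z=\max_{y\in\Gamma}a_y\phi_y$, with $\max\emptyset=0$, then $Z\geq a$ on $\Gamma$ and $\cN(Z)\le\sum_{y\in\Gamma}\kappa_ya_y^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity of $|\cdot|^p$ gives, edge by edge, the standard inequality
\[
\cE(f\vee h)+\cE(f\wedge h)\le\cE(f)+\cE(h).
\]
If $U\geq g$ on $\Gamma$, then $u\wedge U$ is admissible in \eqref{eq:problem}, so $\cE(u\wedge U)\geq\cE(u)$ and $\cE(u\vee U)\le\cE(U)$. We also have $(u-U)_+=u\vee U-U$. The other case is symmetric. Part (ii) follows from $\cN(f\vee h)\le\cN(f)+\cN(h)$.
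\end{proof}

Multiplying all edge weights by a constant multiplies $c$, $\kappa$ and $M$ by that constant, and leaves $u_t$, $v_t$, $\phi_y$, $\pi$, $\theta$ and $\cK$ unchanged. In the proofs of Theorems~\ref{thm:threshold}, \ref{thm:equiv} and \ref{thm:converse}, and in the statements leading to them, we therefore normalize
\[
M=1,\qquad\text{so that}\qquad c_y=\pi_y=\beta_y\kappa_y.
\]

\subsection{Influence bounds}

Let $\Pi=(\Pi_y)_{y\in V}$ be independent Poisson variables with means $b_y=t\beta_y$, and realize $\Gamma=\Gamma_t$ as $\{y:\Pi_y\geq1\}$. For a function $F$ of $\Pi$ we write
\[
F^y=\E F(\Pi+\one_y),\qquad D_yF=F^y-\E F.
\]
We will often use the Mecke formula $\E[\Pi_yF]=b_yF^y$ (see \cite{LP}). A \emph{random function} is a function $h:V\to\R$ that depends on $\Pi$. In this case $h^y$ and $D_yh$ are deterministic functions on $V$, and $D_yh$ is the mean influence of an extra label at $y$. If $h$ always vanishes on $\Gamma$, then
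\begin{equation}\label{eq:vanish}
D_yh(y)=-\E h(y).
\end{equation}

\begin{lemma}\label{lem:influence}
Let $h$ be a random function with values in $[0,2]$, let $0<\delta\le1$, and set $f_y=\operatorname{sgn}(D_yh)(|D_yh|-\delta)_+$. Then
\[
\sum_yb_y\,\cN(f_y)\le C\delta^{p-\bp}\Big(\E\cE(h)+\sum_xc_x\Var h(x)\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poisson}(i), $\sum_yb_y(D_yh(x))^2\le\Var h(x)\le1$ for every $x$. Since $|D_yh|\le2$, we have $|f_y|^p\le C\delta^{p-\bp}(D_yh)^2$, and this bounds $\sum_yb_y\|f_y\|_c^p$.

Now fix an edge $e$, and let $S$ be the set of $y$ for which $f_y$ is nonzero at an endpoint of $e$. The same inequality gives $\sum_{y\in S}b_y\le2\delta^{-2}$. Since $|\nabla f_y(e)|\le|D_y\nabla h(e)|\one_S(y)$, Lemma~\ref{lem:poisson}(ii) yields
\[
\sum_yb_y|\nabla f_y(e)|^p\le C\delta^{p-\bp}\,\E|\nabla h(e)|^p.
\]
We multiply by $w_e$ and sum over $e$.
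\end{proof}

\begin{corollary}\label{cor:poincare}
If a random function $h$ takes values in $[0,1]$ and vanishes on $\Gamma$, then
\[
\|\E h\|_c\le CX^{1/\bp},\qquad\text{where }X=\frac1t\Big(\E\cE(h)+\sum_xc_x\Var h(x)\Big).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:vanish}, \eqref{eq:cap} and Lemma~\ref{lem:influence},
\[
\|(\E h-\delta)_+\|_c^p=\sum_y\beta_y\kappa_y|f_y(y)|^p\le C\delta^{p-\bp}X.
\]
If $0<X\le1$ we take $\delta=X^{1/\bp}$, and if $X=0$ we let $\delta\to0$. The case $X>1$ is trivial.
\end{proof}

\subsection{Proofs of threshold results}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(i) Let $X$ be the expression in parentheses in \eqref{eq:wellposed}. We may assume $X\le1$. Set $Z=\max_{y\in\Gamma}|g(y)-f(y)|\phi_y$. By Lemma~\ref{lem:lattice}(ii), $f+Z\geq g$ on $\Gamma$ and $\E\cN(Z)\le t\|f-g\|_c^p\le X$. The function $h=(u_t-f-Z)_+$ takes values in $[0,1]$ and vanishes on $\Gamma$. By Lemma~\ref{lem:lattice}(i), $\E\cE(h)\le C(\cE(f)+X)$. Corollary~\ref{cor:poincare} now gives $\|\E h\|_c\le CX^{1/\bp}$. Since $u_t-g\le h+Z+|f-g|$, we obtain
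\[
\E\|(u_t-g)_+\|_{L^1(\pi)}\le CX^{1/\bp}+2X^{1/p}\le CX^{1/\bp}.
\]
Replacing $f,g$ by $1-f,1-g$ bounds the negative part. For the last claim, take $f$ to be the minimizer in $\cK(g)$.

(ii) Let $Z=\max_{y\in\Gamma}\phi_y$ and $f=u_t\vee Z$. Then $0\le f-u_t\le Z$, and $\cE(f)\le\cE(Z)$ by Lemma~\ref{lem:lattice}. Hence $\cK(u_t)\le\cN(Z)\le\sum_{y\in\Gamma}\kappa_y$, which has expectation at most $t$. The second claim follows because $\cK^{1/p}$ is a seminorm that is dominated by $\|\cdot\|_c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
We keep the edge weights fixed, put $n=|V|$, and let the constant $\beta$ vary in $(1/n,1)$. By Proposition~\ref{prop:weights}, $c$ is increasing in $\beta$. It is continuous, since limits of fixed points are fixed points and the nonzero fixed point is unique.

Suppose that the limit $c'$ of $c$ as $\beta\downarrow1/n$ is nonzero. Then $c'>0$ everywhere, and $nc'_y=\capa_{c'}(y)<\sum_xc'_x$ for all $y$, because the constant $1$ is not a minimizer. Summing over $y$ gives a contradiction. Thus $c\to0$ and $\min\cR\to\infty$. On the other hand, the quantity
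\[
(1-\beta)\kappa_y=\kappa_y-c_y=\min\Big\{\cE(f)+\sum_{x\ne y}c_x|f(x)|^p:f(y)=1\Big\}
\]
is positive and increasing in $\beta$. So as $\beta\uparrow1$ we have $c\to\infty$ and $\min\cR\to0$. This gives $\beta_*$.

At $\beta_*$, we have $\min_a\|u_t-a\|_c\le\|u_t-f\|_c+\cE(f)^{1/p}$ for all $f$. Hence $\min_a\|u_t-a\|_{L^p(\pi)}\le2\cK(u_t)^{1/p}$, and the first estimate follows from Theorem~\ref{thm:threshold}(ii). The second is trivial for $t<1$. For $t\geq1$ it is \eqref{eq:wellposed} with $f=g$, because $1+\cE(g)/M\le2\cR(g)$.
\end{proof}

\section{The Dilute Case}\label{sec:dilute}

We now prove Theorems~\ref{thm:equiv} and \ref{thm:converse}. We first localize the spikes, then prove matching lower and upper bounds on the energy, and finally pass from energies to solutions. Unless stated otherwise, $C$ may now depend on $p$ and $t$. The exponent $\alpha>0$ depends only on $p$ and may decrease from line to line. Recall that $M=1$.

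\subsection{Localization of the spikes}

The overlap of the spikes at a vertex $x$ is measured by
\[
\Psi(x)=\Big(\sum_y\beta_y\phi_y(x)^p\Big)^{1/p},\qquad\text{which satisfies}\qquad\|\Psi\|_c^p=\theta.
\]
We can remove the region of large overlap from all spikes at once without increasing their total energy.

\begin{lemma}\label{lem:contraction}
Let $R>0$ and $\chi=(1-\Psi/R)_+$. Then $\sum_y\beta_y\cE(\chi\phi_y)\le\sum_y\beta_y\cE(\phi_y)=1-\theta$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto(1-|\xi|/R)_+\xi$ is $1$-Lipschitz on any normed space. To see this, let $|\xi|\le|\xi'|$, and let $a\geq a'$ be the two scalar factors. If $|\xi|\geq R$, both vanish. Otherwise $a-a'\le|\xi-\xi'|/R$ and $a'+|\xi|/R\le1$, so
\[
|a\xi-a'\xi'|\le a'|\xi-\xi'|+(a-a')|\xi|\le|\xi-\xi'|.
\]
We apply this in $\ell^p(\beta)$ to the vectors $(\phi_y(x))_y$ at the two endpoints $x$ of an edge, and sum over the edges.
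\end{proof}

Set $\tau=\theta^{1/(3p)}$, take $R=\tau^2$, and define the localized spikes
\[
\psi_y=(\chi\phi_y-\tau)_+,\qquad0\le\psi_y\le\phi_y.
\]
Let $B_y$ be the set of edges that have an endpoint in $\{\psi_y>0\}$.

\begin{lemma}\label{lem:local}
With $C$ depending only on $p$, the following hold.
\begin{enumerate}[(i)]
\item $\sum_y\beta_y\one_{\psi_y(x)>0}\le\tau$ for every $x\in V$.
\item $\sum_yc_y(1-\psi_y(y))\le2\tau$.
\item $\sum_y\beta_y(\cE(\psi_y)-\kappa_y)_+\le C\tau$.
\item $\sum_y\beta_y\cE(\phi_y;B_y^c)\le C\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_y\beta_y(\chi\phi_y)^p=(\chi\Psi)^p\le\tau^{2p}$, so the sum in (i) is at most $\tau^p\le\tau$. Part (ii) follows from $1-\psi_y(y)\le\tau+\Psi(y)/\tau^2$ and $\|\Psi\|_c=\tau^3$.

By Lemma~\ref{lem:contraction}, $\sum_y\beta_y\cE(\psi_y)\le1=\sum_y\beta_y\kappa_y$. Hence the sum in (iii) is at most $\sum_y\beta_y(\kappa_y-\cE(\psi_y))_+$. By \eqref{eq:cap},
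\[
\kappa_y-\cE(\psi_y)\le p\kappa_y(1-\psi_y(y))+\|\phi_y\|_c^p,
\]
so the latter sum is at most $2p\tau+\theta\le C\tau$.

Finally, we test \eqref{eq:EL} with $\psi_y$, whose gradient vanishes off $B_y$, multiply by $\beta_y$ and sum. By (ii) and H\"older's inequality,
\[
1-2\tau\le\sum_yc_y\psi_y(y)\le\Big(\sum_y\beta_y\cE(\phi_y;B_y)\Big)^{1/q}+\theta.
\]
Thus $\sum_y\beta_y\cE(\phi_y;B_y)\geq1-3q\tau$. Since $\sum_y\beta_y\cE(\phi_y)\le1$, this proves (iv).
\end{proof}

\subsection{Energy bounds}

In this subsection we assume $2t\tau\le1$. For an edge $e$ let $S_e=\{y:e\in B_y\}$. By Lemma~\ref{lem:local}(i),
\begin{equation}\label{eq:sparse}
\sum_{y\in S_e}b_y\le2t\tau\le1.
\end{equation}
The lower bound says that a random function pays separately for its mean and for its deviation from the mean at the labels.

\begin{proposition}\label{prop:lower}
Every random function $h$ with values in $[0,2]$ satisfies
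\[
\cE(\E h)+t\sum_yc_y|D_yh(y)|^p\le\E\cE(h)+C\theta^\alpha\big(1+\E\cE(h)\big).
\]
\end{proposition}

\begin{proof}
Let $A_1=\sum_y\beta_y\cE(D_yh;B_y)$. We apply \eqref{eq:dual} to $F=\nabla h(e)$ and $S=S_e$, and sum over the edges. By \eqref{eq:sparse},
\begin{equation}\label{eq:split}
\cE(\E h)+tA_1\le(1+C\theta^\alpha)\,\E\cE(h).
\end{equation}
Let $f_y$ be as in Lemma~\ref{lem:influence}, and let $\omega_y=\cE(\phi_y;B_y^c)+\|\phi_y\|_c^p$. By Lemma~\ref{lem:local}(iv), $\sum_y\beta_y\omega_y\le C\tau$. We test \eqref{eq:EL} with $f_y$, and apply H\"older's inequality separately to the edges in $B_y$ and to all remaining terms. Since $|\nabla f_y|\le|\nabla D_yh|$, this gives
\[
\kappa_y|f_y(y)|\le\kappa_y^{1/q}\cE(D_yh;B_y)^{1/p}+\omega_y^{1/q}\cN(f_y)^{1/p}.
\]
Let $A_2=\sum_yc_y|f_y(y)|^p$. Multiplying by $\beta_y|f_y(y)|^{p-1}$, summing, and using $|f_y|\le2$, we obtain
\[
A_2\le A_2^{1/q}A_1^{1/p}+C\tau^{1/q}\Big(\sum_y\beta_y\cN(f_y)\Big)^{1/p}.
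\]
Note that $\bp-p\le p$. Young's inequality and Lemma~\ref{lem:influence} therefore give
\[
\sum_yc_y|D_yh(y)|^p\le A_2+C\delta\le A_1+C\delta+C\tau^{1/q}\delta^{-1}\big(1+\E\cE(h)\big).
\]
We choose $\delta=\tau^{1/(2q)}$ and combine this with \eqref{eq:split}.
\end{proof}

There is no matching upper bound for $\E\cE(u_t)$, since two strongly connected vertices may receive different labels. We instead construct a function that lies above the labels and nearly interpolates most of them. We write $v=v_t$, and note that $0\le v\le1$ and $J_t(v)\le t$.

\begin{proposition}\label{prop:upper}
There are random functions $U$, $W$ and $Z\geq0$ such that $0\le U\le2$, $U\geq g$ on $\Gamma$, and
\begin{gather}
U-v\le|W|+Z,\qquad\max_x\E|W(x)|\le C\tau,\qquad\E\cN(Z)\le C\tau,\label{eq:U1}\\
\E\cE(U)\le J_t(v)+C\theta^\alpha,\label{eq:U2}\\
\E\sum_y\Pi_y\kappa_y|U(y)-g(y)|^p\le C\tau.\label{eq:U3}
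\end{gather}
\end{proposition}

\begin{proof}
Let $a_y=g(y)-v(y)\in[-1,1]$ and
\[
W=\sum_y(\Pi_y-b_y)a_y\psi_y.
\]
Lemma~\ref{lem:local}(i) gives $\E|W(x)|\le2t\tau$. Only the indices $y\in S_e$ contribute to $\nabla W(e)$. By \eqref{eq:primal}, \eqref{eq:sparse} and Lemma~\ref{lem:local}(iii),
\begin{equation}\label{eq:vW}
\E\cE(v+W)\le(1+C\theta^\alpha)\Big(\cE(v)+\sum_yb_y|a_y|^p\cE(\psi_y)\Big)\le J_t(v)+C\theta^\alpha.
\end{equation}
Let $U_0$ be the truncation of $v+W$ to $[0,1]$, and let $\xi_y=|U_0(y)-g(y)|\le1$. Adding $\one_y$ to $\Pi$ adds $a_y\psi_y$ to $W$. Hence, by the Mecke formula and Lemma~\ref{lem:local}(ii),
\begin{equation}\label{eq:misfit}
\E\sum_y\Pi_y\kappa_y\xi_y\le t\sum_yc_y\big(\E|W(y)|+1-\psi_y(y)\big)\le C\tau.
\end{equation}
We set $Z=\max_{y\in\Gamma}\xi_y\phi_y$ and $U=U_0+Z$. Lemma~\ref{lem:lattice}(ii) and \eqref{eq:misfit} show that $U\geq g$ on $\Gamma$ and that \eqref{eq:U1} holds. Minkowski's inequality and \eqref{eq:vW} then give \eqref{eq:U2}. Finally,
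\[
|U(y)-g(y)|^p\le C\big(\xi_y^p+Z(y)^p\big)\le C\Big(\xi_y+\sum_{z\ne y}\Pi_z\phi_z(y)^p\Big),
\]
and by independence $\E\sum_y\Pi_y\kappa_y\sum_{z\ne y}\Pi_z\phi_z(y)^p\le t^2\|\Psi\|_c^p=t^2\theta$. Together with \eqref{eq:misfit}, this proves \eqref{eq:U3}.
\end{proof}

\subsection{Proofs of equivalence results}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
If $2t\tau>1$, the theorem holds with $r=0$ and $C$ large. Otherwise let $U$ be given by Proposition~\ref{prop:upper}, and set $U'=u_t\vee U$ and $h=(U+U')/2$. By Lemma~\ref{lem:lattice}(i),
\begin{equation}\label{eq:ends}
\E\cE(U')\le\E\cE(U)\le J_t(v)+C\theta^\alpha.
\end{equation}
On $\Gamma$ we have $h=U$. So \eqref{eq:U3}, the Mecke formula and Jensen's inequality give $\sum_yc_y|h^y(y)-g(y)|^p\le C\tau$. Since $D_yh(y)=h^y(y)-\E h(y)$, Proposition~\ref{prop:lower} yields
\begin{equation}\label{eq:mid}
\E\cE(h)\geq J_t(\E h)-C\theta^\alpha\geq J_t(v)-C\theta^\alpha.
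\end{equation}
We apply Clarkson's inequalities in $L^p(\P\otimes w)$ to $\nabla U$ and $\nabla U'$. By \eqref{eq:ends}, \eqref{eq:mid} and $J_t(v)\le t$, the difference $\zeta=U'-U=(u_t-U)_+$ satisfies $\E\cE(\zeta)\le C\theta^\alpha$.

The function $\zeta$ takes values in $[0,1]$ and vanishes on $\Gamma$. A second application of Proposition~\ref{prop:lower}, together with \eqref{eq:vanish}, gives $\cN(\E\zeta)\le C\theta^\alpha$. By \eqref{eq:U1}, $u_t-v\le\zeta+Z+|W|$. Therefore
\[
\E(u_t-v)_+\le C\tau+r_+,\qquad\text{where }r_+=\E\zeta+\E Z\text{ and }\cN(r_+)\le C\theta^\alpha.
\]
Replacing $g$ by $1-g$ gives the same bound for the negative part, with a function $r_-$. After decreasing $\alpha$, we obtain \eqref{eq:pointwise} with $r=r_++r_-$. Integrating against $\pi$ gives \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:equiv}, (i) implies (ii). Since $\Var u_t(x)\le\E|u_t(x)-v_t(x)|$, (ii) implies (iii). We prove in four steps that (iii) implies (i). Here $C$ depends only on $p$. Fix $t,s,\delta\in(0,1/2)$, and assume $\max\beta\le\delta$. For $T\subset V$, let $u_T$ be the solution with labeled set $\Gamma=\Gamma_t$ and $g=\one_T$, and let $\bar u_T=\E u_T$.

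1. We first show that a spike with substantial mass is visible in the solution. We claim that
\begin{equation}\label{eq:fat}
\|\phi_y\|_c^p\le Ct^{1/p}\kappa_y+\|u_T^y\wedge\phi_y\|_c^p\qquad\text{for }y\in T.
\end{equation}
Let $Z=\max_{z\in\Gamma}\phi_y(z)\phi_z$. Then $\E\cN(Z)\le t\|\phi_y\|_c^p\le t\kappa_y$, and so $\E Z(y)\le t^{1/p}$ by \eqref{eq:cap}. The function $U=(\phi_y-Z)_+$ vanishes on $\Gamma$, so $U\le\one_T$ on $\Gamma\cup\{y\}$. Let $H=\E[u_T(\Pi+\one_y)\wedge U]$. Then $0\le H\le u_T^y\wedge\phi_y$ and $H(y)\geq1-t^{1/p}$. By Lemma~\ref{lem:lattice}(i) and convexity,
\[
\cE(H)^{1/p}\le\E\big[\cE(U)^{1/p}\big]\le\cE(\phi_y)^{1/p}+(t\kappa_y)^{1/p}.
\]
Applying \eqref{eq:cap} to $H$ gives $\kappa_y\le\cE(\phi_y)+Ct^{1/p}\kappa_y+\|H\|_c^p$, which implies \eqref{eq:fat}.

2. We average \eqref{eq:fat} over $T$. Since $u_T^y=\bar u_T+D_yu_T$, we have pointwise
\[
(u_T^y\wedge\phi_y)^p\le3\delta\phi_y^{p-1}+\phi_y^p\one_{\bar u_T>2\delta}+\delta^{-2}(D_yu_T)^2.
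\]
Let $T$ contain each vertex independently with probability $s$. We write $\P_T$ and $\E_T$ for its law and expectation, and set $G(x)=\P_T(\bar u_T(x)>\delta)$. The solutions $u_T$ and $u_{T\setminus\{y\}}$ agree unless $y\in\Gamma$, so $\bar u_T\le\bar u_{T\setminus\{y\}}+\delta$. Since $T\setminus\{y\}$ is independent of the event $\{y\in T\}$,
\[
\P_T\big(y\in T,\ \bar u_T(x)>2\delta\big)\le s\,\P_T\big(\bar u_T(x)>\delta\mid y\notin T\big)\le2sG(x).
\]
We multiply \eqref{eq:fat} by $\beta_y$, sum over $y\in T$, apply $\E_T$ and divide by $s$. Using \eqref{eq:flux} and Lemma~\ref{lem:poisson}(i), we find
\begin{equation}\label{eq:theta}
\theta\le Ct^{1/p}+3\delta+2\sum_xc_x\Psi(x)^pG(x)+\frac{\cV_t}{st\delta^2}.
\end{equation}

3. Next we prove higher integrability of $\Psi$. Let $\chi=(1-\Psi/R)_+$. By \eqref{eq:cap} and Lemma~\ref{lem:contraction},
\[
\|\chi\|_c^p\le\sum_y\beta_y\cN(\chi\phi_y)\le1-\|\Psi\|_c^p+\|\chi\Psi\|_c^p.
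\]
This says that $\sum_xc_x\Psi^p(1-\chi^p)\le\sum_xc_x(1-\chi^p)$. Multiplying by $R$ and letting $R\to\infty$ gives $\sum_xc_x\Psi^{p+1}\le\sum_xc_x\Psi\le1$. By the inequalities of H\"older and Markov,
\begin{equation}\label{eq:G}
\sum_xc_x\Psi^pG\le\Big(\sum_xc_xG\Big)^{1/(p+1)}\le\big(\delta^{-1}\E_T\|\bar u_T\|_{L^1(\pi)}\big)^{1/(p+1)}.
\end{equation}

4. It remains to bound $\bar u_T$. Let $Z=\max_{y\in\Gamma\cap T}\phi_y$ and $h=(u_T-Z)_+$. By Lemma~\ref{lem:lattice}, $\E\cN(Z)\le\pi(T)$ and $\E\cE(h)\le C\pi(T)$, and $h$ vanishes on $\Gamma$. Since $0\le u_T-h\le Z\le1$, we have $\sum_xc_x\Var h(x)\le2\cV_t+2\pi(T)^{1/p}$. Corollary~\ref{cor:poincare}, Jensen's inequality and $\E_T\pi(T)=s$ give
\[
\E_T\|\bar u_T\|_{L^1(\pi)}\le C\Big(\frac{\cV_t+s^{1/p}}t\Big)^{1/\bp}.
\]
We insert this into \eqref{eq:G} and \eqref{eq:theta}, pass to the limit along the sequence of graphs, and then let $s\to0$. The result is $\limsup\theta\le Ct^{1/p}+3\delta$. As $t$ and $\delta$ are arbitrary, $\theta\to0$.
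\end{proof}

\section{Examples}\label{sec:examples}

To apply the general results, one only has to estimate the capacity of a single vertex. In this section we do not normalize $M$, and $C$ may depend on the fixed data of the model.

\subsection{Graphs with a Sobolev inequality}

\begin{proof}[Proof of Proposition~\ref{prop:sobolev}]
Let $c'\equiv\beta/(2A)$. For all $f$ we have $|\bar f|^p\le(2A/m)\|f\|_{c'}^p$ and $|f(y)-\bar f|^p\le A\cE(f)$. Hence $\capa_{c'}\geq1/(2A)$ for large $m$. Proposition~\ref{prop:weights} now gives $c'\le c\le2A\beta$, that is, $1/(2A)\le\kappa_y\le2A$. It follows that $\bar\phi_y\to0$ uniformly in $y$. So for fixed $\delta>0$, eventually at most $C\delta^{-\nu}$ vertices have $\phi_y>2\delta$. By \eqref{eq:flux}, $\|\phi_y\|_c^p\le2\delta\kappa_y+C\beta\delta^{-\nu}$, and therefore $\limsup\theta\le2\delta$.
\end{proof}

\subsection{Random geometric graphs}

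We write $k=n\eps^d$, $\Delta=1/(n\eps^p)$ and $\widetilde V=V\cap\wO$. We tile $\R^d$ by cubes of side $\eps/(2\sqrt d)$, and call those contained in $\Omega$ \emph{cells}. Since $k\gg\log n$, Bernstein's inequality and the Borel--Cantelli lemma show that almost surely, for large $n$, every cell contains between $k/C$ and $Ck$ vertices, and
\begin{equation}\label{eq:deg}
\deg y=(2C_\eta\rho(y)+o(1))\Delta\qquad\text{uniformly in }y\in\widetilde V.
\end{equation}
The graph is also eventually connected (see \cite[Section 3.2]{CST}).

\begin{lemma}\label{lem:rgg}
Assume {\bf (B1-3)}. Almost surely, $c_y=(1+o(1))\beta_n\deg y$ uniformly in $y\in\widetilde V$, and $\theta\to0$.
\end{lemma}

\begin{proof}
Let $f:V\to\R$, and let $F(Q)$ be the mean of $f$ over the cell $Q$. Two vertices in the same cell, or in cells $Q\sim Q'$ that share a face, are joined by an edge of weight at least $2\Delta/k$. By Jensen's inequality,
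\begin{equation}\label{eq:cells}
\sum_{Q\sim Q'}|F(Q)-F(Q')|^p+\frac1k\sum_Q\sum_{x\in Q\cap V}|f(x)-F(Q)|^p\le\frac{C\cE(f)}{k\Delta}.
\end{equation}
Given $y\in\widetilde V$, choose a cube $\Lambda\subset\Omega$ made of cells that contains $B(y,r_0)$, where $r_0>0$ depends only on $\Omega$ and $\wO$. For large $n$, it contains all neighbors of $y$ and at least $n/C$ points of $\widetilde V$. Let $\bar F$ be the mean of $F$ over the cells of $\Lambda$.

Join a cell $Q\subset\Lambda$ to a uniformly chosen cell of $\Lambda$ by a monotone lattice path that stays within a bounded number of cells of the straight segment. For $j\geq1$, there are $O(j^{d-1})$ lattice edges at lattice distance $j-1$ from $Q$, and each is used with probability $O(j^{1-d})$. Summing the increments of $F$ along the path, and using H\"older's inequality and \eqref{eq:cells}, we get
\[
|F(Q)-\bar F|^p\le C\Big(\sum_{j\le C/\eps}j^{-\frac{d-1}{p-1}}\Big)^{p-1}\frac{\cE(f)}{k\Delta}\le\frac{CL_\eps}{k}\,\frac{\cE(f)}\Delta.
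\]
By this estimate, \eqref{eq:cells} and {\bf (B3)}, any average of $f$ over $\Lambda\cap V$ with weights at most $C/k$ lies within $o(1)(\cE(f)/\Delta)^{1/p}$ of $\bar F$. One such average is the mean over $\Lambda\cap\widetilde V$. Another has the weights $w_{xy}/\deg y$, and by Jensen's inequality it lies within $(\cE(f)/\deg y)^{1/p}$ of $f(y)$. Hence, uniformly in $f$ and $y$,
\[
|f(y)|\le(1+o(1))\Big(\frac{\cE(f)}{\deg y}\Big)^{1/p}+C\Big(\frac1n\sum_{x\in\widetilde V}|f(x)|^p\Big)^{1/p}.
\]
Let $c'=\frac14\beta\deg$. Since $n\beta_n\to\infty$, the last term is $o(1)\|f\|_{c'}(\deg y)^{-1/p}$. Thus $\capa_{c'}(y)\geq(1-o(1))\deg y$, and $c'\le\Phi(c')$ for large $n$. By Proposition~\ref{prop:weights},
\[
(1-o(1))\deg y\le\capa_{c'}(y)\le\kappa_y\le\frac{\deg y}{1-\beta_n},
\]
which is the first claim. In particular $c/2\geq c'$ for large $n$. Therefore $\kappa_y-\frac12\|\phi_y\|_c^p\geq\capa_{c'}(y)=(1-o(1))\kappa_y$, and $\theta\to0$.
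\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rgg}]
We condition on the pairs $(x_i,Y_i)$, and discard a null set. Let $\lambda_n=\beta_n/\eps^p$. By Lemma~\ref{lem:rgg} and \eqref{eq:deg}, $M$ is comparable to $\lambda_n$, the weights $\pi_x$ are comparable to $1/n$ on $\widetilde V$, and $J_1=\cE+\lambda_n\cF_n$, where
\[
\cF_n(f)=\frac{2C_\eta}n\sum_{x_i\in\wO}(\rho(x_i)+o(1))|f(x_i)-Y_i|^p.
\]
Let $v^{(n)}$ be the minimizer of $J_1$. The law of large numbers gives $\cF_n(f)\to\cF(f)$ for a countable dense set of continuous $f:\overline\Omega\to[0,1]$. On $[0,1]$-valued functions, $\cF_n$ and $\cF$ are uniformly Lipschitz in the respective $L^1$ norms. Hence $\cF_n(f_n)\to\cF(f)$ whenever $0\le f_n\le1$ and $f_n\to f$ in $\TLp$.

\emph{The case $\lambda<\infty$.} Comparison with a constant gives $\cE(v^{(n)})\le C\lambda_n$, so $v^{(n)}$ is precompact by Proposition~\ref{prop:gamma}. If $\lambda>0$, the same proposition shows that every cluster point minimizes $\cE_\infty+\lambda\cF$; here we truncate competitors and recovery sequences to $[0,1]$. If $\lambda=0$, every cluster point is constant, and it minimizes $\cF$ among constants because $\cF_n(v^{(n)})\le\cF_n(a)$ for every constant $a$. In both cases the minimizer is unique by strict convexity, so $v^{(n)}$ converges to it.

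Let $r_n$ be the function in \eqref{eq:pointwise}, which we may truncate at $1$. Since $M$ is bounded, $\cE(r_n)\to0$, and also $\|r_n\|_{L^p(\pi)}\to0$. By Proposition~\ref{prop:gamma}, $r_n$ is precompact, and each cluster point is a constant that vanishes on $\wO$. So $r_n\to0$ in $\TLp$, and \eqref{eq:pointwise} gives $\E\frac1n\sum_i|u^{(n)}(x_i)-v^{(n)}(x_i)|\to0$. This proves (i) and (ii).

\emph{The case $\lambda=\infty$.} By \eqref{eq:equiv}, it suffices to prove the first claim for $v^{(n)}$. Comparing with recovery sequences of smooth approximations of $g^*$, we get $\limsup\cF_n(v^{(n)})\le\cF(g^*)$. Let $F$ denote the cell means of $v^{(n)}$. By \eqref{eq:cells} and $\cE(v^{(n)})\le C\lambda_n$,
\[
\frac1n\sum_Q\sum_{x\in Q\cap V}|v^{(n)}(x)-F(Q)|^p\le C\beta_n\to0.
\]
We apply Hoeffding's inequality conditionally on the $x_i$, with a union bound over the cells and over a finite grid of values of $s$. Since $k\gg\log n$, almost surely
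\[
\max_Q\sup_{s\in[0,1]}\Big|\sum_{x_i\in Q\cap\wO}\rho(x_i)\big(|s-Y_i|^p-\ell(x_i,s)\big)\Big|=o(k).
\]
There are $O(n/k)$ cells, and they cover $\wO$. By the last two displays, we may replace $|v^{(n)}(x_i)-Y_i|^p$ by $\ell(x_i,v^{(n)}(x_i))$ in $\cF_n(v^{(n)})$, with error $o(1)$. Together with the law of large numbers, this gives
\[
\frac1n\sum_{x_i\in\wO}\rho(x_i)\big(\ell(x_i,v^{(n)}(x_i))-\ell(x_i,g^*(x_i))\big)\to0.
\]
Uniform convexity of $|\cdot|^p$ on $[-1,1]$ implies $\ell(x,s)-\ell(x,g^*(x))\geq|s-g^*(x)|^{\bp}/C$ for $s\in[0,1]$. The first claim follows.

Finally, suppose that $Y_i=g^*(x_i)$ with $g^*$ Lipschitz. Then $\cE(u^{(n)})\le\cE(f)$ for every Lipschitz $f$ with $f=g^*$ on $\wO$. Every subsequence has a further subsequence along which the first claim holds almost surely. By Proposition~\ref{prop:gamma}, $u^{(n)}$ is precompact along it, and each cluster point $u$ satisfies $u=g^*$ on $\wO$ and $\cE_\infty(u)\le\cE_\infty(f)$. Since the boundaries are smooth, such $f$ are dense among the functions in $W^{1,p}(\Omega)$ that equal $g^*$ on $\wO$. Hence $u$ is the unique constrained minimizer.
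\end{proof}

\section{Conclusions}\label{sec:conc}

On every connected weighted graph and for every $1<p<\infty$, the solution $c$ of \eqref{eq:fixed} answers two questions about $p$-Laplacian learning with random labels.
\begin{enumerate}
\item The number $\cK(g)$ decides whether $g$ is recovered, up to a change of the labeling rate that does not depend on the graph.
\item At low labeling rates, the method is asymptotically deterministic at all rates $t\beta$ if and only if $\theta\to0$. In that case it computes the minimizer of \eqref{eq:J}.
\end{enumerate}

Our estimates hold in the mean, so they do not contain the uniform estimates of \cite{CST}. We have not optimized the exponent $\alpha$, and we do not know whether the exponent $1/2$ in \eqref{eq:wellposed} can be improved to $1/p$ when $p<2$. We also leave open whether $\cV_t\to0$ for a single value of $t$ implies $\theta\to0$. The passage from energies to solutions uses uniform convexity, and does not extend as it stands to minimum cuts, where $p=1$.

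\appendix

\section{Moment Inequalities}\label{app:poisson}

Let $\Pi_y$ be independent Poisson variables with means $b_y$. We write $I(a)=\sum_ya_y(\Pi_y-b_y)$ and $|a|_\nu=(\sum_yb_y|a_y|^\nu)^{1/\nu}$.

\begin{lemma}\label{lem:poisson}
Let $F$ be a bounded function of $\Pi$, let $S\subset V$ and let $s=\sum_{y\in S}b_y$. With $C$ depending only on $p$, the following hold.
\begin{enumerate}[(i)]
\item $\sum_yb_y(D_yF)^2\le\Var F$.
\item $\sum_{y\in S}b_y|D_yF|^p\le C(1+s)^{(\bp-p)/2}\,\E|F|^p$.
\item Let $s\le1$ and $\gamma=\min\{1/p,1/q\}$. For all $a_0\in\R$ and all $a$ supported in $S$,
\begin{gather}
\E|a_0+I(a)|^p\le(1+Cs^\gamma)\big(|a_0|^p+|a|_p^p\big),\label{eq:primal}\\
|\E F|^p+\sum_{y\in S}b_y|D_yF|^p\le(1+Cs^\gamma)\,\E|F|^p.\label{eq:dual}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
The Mecke formula gives
\begin{equation}\label{eq:pairing}
\E\big[F\,(a_0+I(a))\big]=a_0\E F+\sum_yb_ya_yD_yF.
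\end{equation}
Since $I(a)$ is centered and $\|I(a)\|_{L^2}=|a|_2$, part (i) follows by duality.

For (ii), by \eqref{eq:pairing} it suffices to show that $\|I(a)\|_{L^q}\le C(1+s)^{(1/2-1/q)_+}|a|_q$ for $a$ supported in $S$. If $q\le2$, we interpolate between $\|I(a)\|_{L^1}\le2|a|_1$ and the $L^2$ identity. If $q>2$, we use Rosenthal's inequality \cite{Ros}. It states that independent centered variables satisfy
\[
\E\Big|\sum_iX_i\Big|^q\le C\Big(\sum_i\E X_i^2\Big)^{q/2}+C\sum_i\E|X_i|^q.
\]
Splitting each $\Pi_y$ into $N$ independent Poisson variables of equal mean and letting $N\to\infty$, we get $\|I(a)\|_{L^q}\le C(|a|_2+|a|_q)$. We conclude with $|a|_2\le s^{1/2-1/q}|a|_q$.

For (iii), let $\nu\in\{p,q\}$, $N=\sum_{y\in S}\Pi_y$ and $A=\sum_ya_y\Pi_y$. Since $|A|^\nu\le N^{\nu-1}\sum_y\Pi_y|a_y|^\nu$, the Mecke formula gives
\[
\E|A|^\nu\le\E(1+N)^{\nu-1}|a|_\nu^\nu\le(1+Cs)|a|_\nu^\nu.
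\]
We write $a_0+I(a)=(a_0\one_{N=0}+A)+a_0\one_{N>0}-\sum_yb_ya_y$. The two terms in parentheses have disjoint supports, so
\[
\|a_0+I(a)\|_{L^\nu}\le\big(|a_0|^\nu+(1+Cs)|a|_\nu^\nu\big)^{1/\nu}+s^{1/\nu}|a_0|+s^{1-1/\nu}|a|_\nu.
\]
For $\nu=p$ this gives \eqref{eq:primal}. For $\nu=q$ it gives \eqref{eq:dual}, by \eqref{eq:pairing} and duality.
\end{proof}

\section{\texorpdfstring{$\TLp$}{TLp} Convergence of Graph Energies}\label{app:tlp}

Let $\mu_n$ be the empirical measure of $x_1,\dots,x_n$ and let $\mu=\rho\,dx$. Following \cite{GTS}, we say that $f_n\in L^p(\mu_n)$ converges to $f\in L^p(\mu)$ in $\TLp$ if there are couplings $\gamma_n$ of $\mu_n$ and $\mu$ such that
\[
\int|x-x'|^p+|f_n(x)-f(x')|^p\,d\gamma_n(x,x')\to0.
\]
This convergence is metrizable. We set $\cE_\infty=+\infty$ outside $W^{1,p}(\Omega)$. The following result concerns the energies without labels. It originates in \cite{GTS} and \cite[Theorem 4.7]{ST}. For the range of $\eps$ stated here, see \cite[Proposition B.4]{CST} and its proof.

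\begin{proposition}\label{prop:gamma}
Assume {\bf (B1-2)}, $\eps\to0$ and $n\eps^d\gg\log n$. Almost surely, the following hold.
\begin{enumerate}[(i)]
\item Every uniformly bounded sequence $f_n$ with $\sup_n\cE(f_n)<\infty$ is precompact in $\TLp$.
\item If $f_n\to f$ in $\TLp$, then $\cE_\infty(f)\le\liminf\cE(f_n)$.
\item Every $f\in L^p(\mu)$ is the $\TLp$ limit of a sequence $f_n$ with $\limsup\cE(f_n)\le\cE_\infty(f)$. If $f$ is Lipschitz, one may take $f_n$ to be its restriction to the data.
\end{enumerate}
\end{proposition}

\end{document}
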